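\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\D}{\boldsymbol{\Delta}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\oh}{\overline{h}}
\newcommand{\sign}{\operatorname{sign}}

\title{A short dual proof of the characterization of when\\ robustification is regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

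\begin{document}
\maketitle

\begin{abstract}
Protecting a regression against worst-case errors in the data matrix sometimes has exactly the effect of adding a penalty to the loss. For $\ell_p$ losses and entrywise $\ell_q$ errors, Bertsimas and Copenhaver determined when this happens and found the best upper and lower penalties when it does not. We give a short proof of their theorem. In particular,
\begin{enumerate}[(a)]
\item We read all five parts of the theorem from one identity on the dual unit sphere. The tools are H\"older's inequality, the comparison of $\ell_p$ norms, and compactness.
\item We show that the same argument handles their other norm-bounded uncertainty sets, in both vector and matrix regression, and gives a criterion for every seminorm loss and every compact uncertainty set.
\end{enumerate}
\end{abstract}

\section{Introduction}

Many penalties used in regression can be understood as the cost of guarding against an adversary who perturbs the data. El Ghaoui and Lebret \cite{ghaoui} showed this for least squares, Xu, Caramanis, and Mannor \cite{xu} showed it for the Lasso, and further cases appear in \cite{RObook}. Similar correspondences are now known in distributionally robust optimization \cite{mass,svr}.

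Bertsimas and Copenhaver \cite{BC} identified the limits of this principle. Their main theorem \cite[Theorem 4]{BC} concerns the $\ell_p$ loss when the perturbation is bounded in the entrywise $\ell_q$ norm. It places the worst-case loss between two penalized losses, shows that neither penalty can be improved, and shows that robustification is equivalent to regularization only for $p\in\{1,q,\infty\}$. Their proof, the only one we know of, treats the five parts of the theorem separately. The sharpness of the lower bound takes most of the work.

Our aim is to derive the whole theorem from one observation. Our contributions are the following:
\begin{enumerate}
\item We write the difference between the worst-case and nominal losses as the maximum, over the dual unit sphere, of a fixed function minus a nonnegative slack. The two bounds are the largest and smallest values of the fixed function. The equality cases and the sharpness come from locating the zeros of the slack. This proves the theorem in full (Theorem \ref{thm:main}) and lists the equality cases explicitly.
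\item We apply the same argument to an arbitrary seminorm loss and compact uncertainty set. Equivalence holds precisely when the fixed function is constant on the extreme points of the dual ball (Theorem \ref{thm:general}).
\end{enumerate}

Section 2 treats linear regression; the proof of the main theorem is in Section 2.4 and depends only on the two textbook facts in Section 2.1. Section 3 transfers the results to matrix variables, and Section 4 concludes.

\section{A dual perspective on robust linear regression}

\subsection{Norms and aligned vectors}

We write $\xx'$ for the transpose of $\xx$, $\ee_i$ for the $i$th coordinate vector, and $p^*$ for the conjugate of $p\in[1,\infty]$, so that $1/p+1/p^*=1$. For matrices, $\|\cdot\|_{F_q}$ is the $\ell_q$ norm of the entries and $\langle\A,\D\rangle=\sum_{ij}A_{ij}\Delta_{ij}$. Given $p$, let
$$S=\{\ww\in\R^m:\|\ww\|_{p^*}=1\}.$$
Borrowing a term from \cite{luenberger}, we call $\ww\in S$ \emph{aligned} with $\zz\in\R^m$ if $\ww'\zz=\|\zz\|_p$. We need two facts (see \cite{HLP,hornjohnson}).

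\begin{enumerate}
\item \emph{H\"older's inequality and its equality case.} For every $\zz$,
\begin{equation}\label{eqn:holder}
\|\zz\|_p=\max_{\ww\in S}\ww'\zz .
\end{equation}
If $1<p<\infty$, then each $\zz\neq\zero$ has exactly one aligned $\ww\in S$, and each $\ww\in S$ is aligned with exactly the nonnegative multiples of the vector $\big(\sign(w_i)|w_i|^{p^*-1}\big)_i$.

\item \emph{Comparison of norms.} For $1\le a<b\le\infty$ and $\xx\in\R^m$,
\begin{equation}\label{eqn:compare}
\|\xx\|_b\le\|\xx\|_a\le m^{1/a-1/b}\|\xx\|_b .
\end{equation}
The left side is an equality exactly when $\xx$ has at most one nonzero entry, and the right side exactly when all $|x_i|$ are equal. To see this, scale so that $\|\xx\|_b=1$. The case $b=\infty$ is immediate. For $b<\infty$, the left side follows from $|x_i|^b\le|x_i|^a$, and the right side from the strict convexity of $t\mapsto t^{b/a}$.
\end{enumerate}

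The \emph{discrepancy function} of \cite{BC} is $\delta_m(a,b)=\max\{\|\xx\|_a:\xx\in\R^m,\ \|\xx\|_b=1\}$. By \eqref{eqn:compare} it equals $m^{\max\{1/a-1/b,\,0\}}$, so $\delta_m(b^*,a^*)=\delta_m(a,b)$. Hence, for every $q\in[1,\infty]$,
\begin{equation}\label{eqn:range}
\min_{\ww\in S}\|\ww\|_{q^*}=\frac1{\delta_m(q,p)}
\qquad\text{and}\qquad
\max_{\ww\in S}\|\ww\|_{q^*}=\delta_m(p,q).
\end{equation}

\subsection{Uncertain regression}

Let $\y\in\R^m$ and $\X\in\R^{m\times n}$ be data, let the loss $g$ be a seminorm on $\R^m$, and let $\U\subseteq\R^{m\times n}$ be an uncertainty set. \emph{Robustification} is the problem
$$\min_{\bb\in\R^n}\max_{\D\in\U}g\big(\y-(\X+\D)\bb\big).$$
With $\zz=\X\bb-\y$, its objective is $\max_{\D\in\U}g(\zz+\D\bb)$. For fixed $\bb$ we study the \emph{excess loss}
$$G(\zz)=\max_{\D\in\U}g(\zz+\D\bb)-g(\zz).$$
As in \cite{BC}, robustification is \emph{equivalent to regularization} if, for each $\bb$, the excess does not depend on $\zz$. The penalty is then necessarily $\oh(\bb)=G(\zero)=\max_{\D\in\U}g(\D\bb)$. We fix $\lambda>0$ and write $\U_{\|\cdot\|}=\{\D:\|\D\|\le\lambda\}$.

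\subsubsection*{Relation to the original proof}

The proof in \cite[Appendix A]{BC} works with the perturbation $\D$.\footnote{Numbered results of \cite{BC} refer to the arXiv version.} It builds separate rank-one perturbations for the upper bound, for $p=1$, for $p=\infty$, and for the lower bound, and it uses the equality case of Minkowski's inequality to obtain strictness. To show that the lower bound is sharp, it computes a directional derivative of the $\ell_p$ norm, makes the limit uniform with an $\epsilon/3$-net, and minimizes the resulting ratio by a change of variables. We eliminate $\D$ in the first line, and none of these steps is then needed. We do keep their idea of approaching the lower bound by sending $\zz$ to infinity along a ray.

\subsubsection*{Relation to duality methods}

The devices we use are old. Writing a convex function as a maximum of affine functions and exchanging two maximizations underlies Toland's duality \cite{toland}, and it is a standard reformulation of robust convex constraints \cite{BHPZ}. Our sharpness argument is the usual convergence argument for penalty methods \cite{luenberger}. Geometrically, sharpness is related to Mazur's theorem \cite{mazur} that, for a smooth norm on $\R^m$, every compact convex set is an intersection of balls; we do not use that theorem. What we add is the observation that one exchange of maxima settles every part of the characterization.

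\subsection{Equivalence of robustification and regularization}

We first record the basic positive result. Its proof is the one in \cite{BC} with the two cases merged, and Section 2.4 does not rely on it. For a seminorm $g$ on $\R^m$ and a norm $h$ on $\R^n$, put $\U_{(h,g)}=\{\D:g(\D\xx)\le\lambda h(\xx)\ \forall\xx\}$.

\begin{proposition}[{\cite[Theorem 1]{BC}}]\label{prop:induced}
If $g\not\equiv0$ and $\U=\U_{(h,g)}$, then $G(\zz)=\lambda h(\bb)$ for all $\zz$ and $\bb$.
\end{proposition}

\begin{proof}
The triangle inequality gives $G(\zz)\le\lambda h(\bb)$. Choose $\uu$ with $g(\uu)=1$, taking $\uu=\zz/g(\zz)$ if $g(\zz)>0$. Whether or not $g(\zz)=0$, we have $g(\zz+t\uu)=g(\zz)+t$ for $t\ge0$. Choose $\vv$ with $\vv'\bb=h(\bb)$ and $|\vv'\xx|\le h(\xx)$ for all $\xx$. Then $\lambda\uu\vv'\in\U$ attains the bound.
\end{proof}

\subsection{Non-equivalence of robustification and regularization}

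We now come to the main theorem. Part (c) is more explicit than in \cite{BC}, where the lines are not listed.

\begin{theorem}[{\cite[Theorem 4]{BC}}]\label{thm:main}
Let $p,q\in[1,\infty]$ and $\bb\in\R^n$. Put $\rho=\lambda\|\bb\|_{q^*}$ and
$$G(\zz)=\max_{\D\in\U_{F_q}}\|\zz+\D\bb\|_p-\|\zz\|_p .$$
\begin{enumerate}[(a)]
\item $G(\zz)\le\rho\,\delta_m(p,q)$ for all $\zz\in\R^m$.
\item If $p\in\{1,\infty\}$, then equality holds in (a) for all $\zz$.
\item Let $1<p<\infty$, $p\neq q$, and $\bb\neq\zero$. The set of $\zz$ giving equality in (a) is the union of the $2^{m-1}$ lines spanned by the vectors in $\{\pm1\}^m$ if $p<q$, and the union of the $m$ coordinate axes if $p>q$. So for $m\ge2$ the inequality is strict almost everywhere.
\item $G(\zz)\ge\rho/\delta_m(q,p)$ for all $\zz\in\R^m$.
\item If $1<p<\infty$, then $\inf_{\zz}G(\zz)=\rho/\delta_m(q,p)$.
\end{enumerate}
\end{theorem}

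\begin{proof}
For $\ww\in S$, H\"older's inequality on the entries of $\D$ gives
\begin{equation}\label{eqn:s}
s(\ww):=\max_{\D\in\U_{F_q}}\ww'\D\bb=\max_{\D\in\U_{F_q}}\langle\ww\bb',\D\rangle=\lambda\|\ww\bb'\|_{F_{q^*}}=\rho\|\ww\|_{q^*}.
\end{equation}
Apply \eqref{eqn:holder} to $\zz+\D\bb$ and maximize over $\D$ first. This yields
\begin{equation}\label{eqn:key}
G(\zz)=\max_{\ww\in S}\big[\,s(\ww)-d_{\zz}(\ww)\,\big],\qquad\text{where}\quad d_{\zz}(\ww)=\|\zz\|_p-\ww'\zz .
\end{equation}
The slack $d_{\zz}$ is nonnegative on $S$. It vanishes exactly at the vectors aligned with $\zz$, and at least one such vector exists.

\medskip\noindent\emph{Parts (a) and (d).} It follows that $\min_S s\le G(\zz)\le\max_S s$. By \eqref{eqn:range}, these are the stated bounds.

\medskip\noindent\emph{Parts (b) and (c).} By \eqref{eqn:key}, equality holds in (a) if and only if some maximizer of $s$ is aligned with $\zz$. If $\bb=\zero$ or $p=q$, then $s$ is constant and equality always holds. Otherwise, by the equality cases of \eqref{eqn:compare}, the maximizers are the vectors in $m^{-1/p^*}\{\pm1\}^m$ if $p<q$, and the vectors $\pm\ee_i$ if $p>q$.

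For $p=1$, every $\zz$ is aligned with a vector in $\{\pm1\}^m$, and for $p=\infty$, every $\zz$ is aligned with some $\pm\ee_i$. This proves (b). For $1<p<\infty$, each listed maximizer is aligned with exactly its own nonnegative multiples. This proves (c).

\medskip\noindent\emph{Part (e).} Let $\ww_0$ minimize $s$ on $S$, and take $\zz\neq\zero$ with which $\ww_0$ is aligned. Since $1<p<\infty$, the slack $d_{\zz}$ vanishes only at $\ww_0$. Given $\epsilon>0$, it is therefore bounded away from zero on the compact set $K=\{\ww\in S:s(\ww)\ge s(\ww_0)+\epsilon\}$. Because $d_{\alpha\zz}=\alpha d_{\zz}$ for $\alpha>0$, we have $s-d_{\alpha\zz}\le s(\ww_0)$ on $K$ once $\alpha$ is large. Outside $K$ we have $s-d_{\alpha\zz}\le s<s(\ww_0)+\epsilon$. So \eqref{eqn:key} gives $G(\alpha\zz)\le\min_Ss+\epsilon$, which with (d) proves (e).
\end{proof}

The uncertainty set entered this proof only through \eqref{eqn:s}, so other sets require only a new computation of $s$. Below, $\sigma_q$ is the $\ell_q$ norm of the singular values, whose dual is $\sigma_{q^*}$, and $\U_{(q,r)}$ abbreviates $\U_{(\ell_q,\ell_r)}$. The next statement contains Theorems 2 and 3 and Propositions 3 and 4 of \cite{BC}.

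\begin{corollary}\label{cor:sets}
For each uncertainty set in Table \ref{tab:sets}, Theorem \ref{thm:main} holds with the listed $\rho$ and with $t$ in place of $q$. For $m\ge2$, robustification of the $\ell_p$ loss is equivalent to regularization if and only if $p\in\{1,t,\infty\}$.
\end{corollary}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}\hline
Uncertainty set & $\rho$ & $t$ & Equivalence exactly for\\\hline\hline
$\U_{F_q}$ & $\lambda\|\bb\|_{q^*}$ & $q$ & $p\in\{1,q,\infty\}$\\\hline
$\U_{\sigma_q}$ & $\lambda\|\bb\|_2$ & $2$ & $p\in\{1,2,\infty\}$\\\hline
$\U_{(q,r)}$ & $\lambda\|\bb\|_q$ & $r$ & $p\in\{1,r,\infty\}$\\\hline
every row has $\ell_q$ norm at most $\lambda$ & $\lambda\|\bb\|_{q^*}$ & $\infty$ & $p\in\{1,\infty\}$\\\hline
\end{tabular}
\caption{In each row, $\max_{\D\in\U}\ww'\D\bb=\rho\|\ww\|_{t^*}$.}
\label{tab:sets}
\end{table}

\begin{proof}
We check that $s(\ww)=\rho\|\ww\|_{t^*}$. For $\U_{\sigma_q}$, the matrix $\ww\bb'$ has rank at most one, so $\lambda\|\ww\bb'\|_{\sigma_{q^*}}=\lambda\|\ww\|_2\|\bb\|_2$. For $\U_{(q,r)}$, we have $\ww'\D\bb\le\lambda\|\ww\|_{r^*}\|\bb\|_q$. Equality holds at $\D=\lambda\uu\vv'$, where $\|\uu\|_r=\|\vv\|_{q^*}=1$, $\ww'\uu=\|\ww\|_{r^*}$, and $\vv'\bb=\|\bb\|_q$. For the last set, maximize over each row separately.

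Equivalence follows from (b) when $p\in\{1,\infty\}$, and from (a) and (d) when $p=t$. In the remaining cases it fails by (c).
\end{proof}

The argument also extends beyond $\ell_p$ losses. We have not seen the following statement elsewhere, although it needs only standard convex analysis. Its proof is in Appendix A.

\begin{theorem}\label{thm:general}
Let $g$ be a seminorm on $\R^m$, let $B=\{\ww:\ww'\xx\le g(\xx)\ \forall\xx\}$, and let $E$ be the closure of the set of extreme points of $B$. Let $\U$ be nonempty and compact, and for $\bb\in\R^n$ put $s(\ww)=\max_{\D\in\U}\ww'\D\bb$. Then
$$\inf_{\zz}G(\zz)=\min_{E}s\qquad\text{and}\qquad\max_{\zz}G(\zz)=\max_{E}s .$$
Thus robustification is equivalent to regularization if and only if, for every $\bb$, the function $s$ is constant on $E$.
\end{theorem}

This accounts for the exponents $1$ and $\infty$ in Table \ref{tab:sets}. For those two losses, the extreme points of $B$ differ from one another only by permutations and sign changes of coordinates, and no $\ell_{t^*}$ norm can tell them apart.

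\section{Robustification and regularization in matrix estimation problems}

In the matrix model of \cite{BC}, the variable is $\X\in\R^{m\times n}$, each perturbation $\D$ is a linear map from $\R^{m\times n}$ to itself, and the worst-case loss at residual $\Z$ is $\max_{\D\in\U}g(\Z+\D(\X))$. Listing the entries of $\X$ and $\Z$ as vectors turns $\D$ into an $mn\times mn$ matrix and $F_p$ into $\ell_p$, so Section 2 applies directly.

Proposition \ref{prop:induced} becomes \cite[Theorem 6]{BC}, from which the nuclear norm penalties for matrix completion and PCA are obtained there. The first two rows of Table \ref{tab:sets}, with $mn$ in place of $m$, become \cite[Propositions 10 and 11]{BC}. The remaining model in that paper calls for a small correction.

\begin{remark}
Let $n\ge2$, let the loss be $F_p$, and let $\D$ act on the $j$th column of $\X$ by a matrix $\D^{(j)}\in\U_{F_{q_j}}$, chosen independently for each $j$. Then equivalence holds only for $p=1$, whereas \cite[Proposition 12]{BC} also lists $p=\infty$ and $p=q_1=\dots=q_n$. For $p=1$ the loss is a sum over columns, and Theorem \ref{thm:main}(b) applies to each column. For $p>1$, take $\Z\ne\zero$ supported on the first column and $\X\ne\zero$ supported on the second. The worst-case loss is then the $\ell_p$ norm of the pair of positive numbers $\big(\|\Z\|_{F_p},\oh(\X)\big)$, which is strictly less than their sum.
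\end{remark}

\section{Conclusion}

The characterization of Bertsimas and Copenhaver follows from the identity \eqref{eqn:key}. The best upper and lower penalties are the extreme values of one function on the extreme points of the dual ball, and robustification is regularization exactly when these two values agree. For a new loss or uncertainty set, the question therefore reduces to computing that function.

\section*{Appendix A}

Here we prove Theorem \ref{thm:general}, which is not needed for Theorem \ref{thm:main}. We use three results from \cite{rockafellar}. First, $B$ is nonempty, compact and convex, and $g(\xx)=\max_{\ww\in B}\ww'\xx$. Second, a linear function on a nonempty compact convex set attains its maximum at an extreme point. Third, by Straszewicz's theorem \cite[Theorem 18.6]{rockafellar}, every extreme point of $B$ is a limit of \emph{exposed} points, meaning points that are the unique maximizer over $B$ of some linear function.

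\begin{proof}[Proof of Theorem \ref{thm:general}]
The set $E$ is compact, and $s$ is continuous because $\U$ is bounded. By the first two results, $g(\xx)=\max_{\ww\in E}\ww'\xx$. Exchanging maxima as in \eqref{eqn:key} gives
$$G(\zz)=\max_{\ww\in E}\big[\,s(\ww)-d_{\zz}(\ww)\,\big],\qquad d_{\zz}(\ww)=g(\zz)-\ww'\zz,$$
where $\min_E d_{\zz}=0$. Hence $\min_Es\le G(\zz)\le\max_Es=G(\zero)$.

Let $\ww_0$ be an exposed point of $B$, and choose $\zz$ so that $\ww_0$ is the unique maximizer of $\ww'\zz$ over $B$. Then $\ww_0\in E$, and $d_{\zz}$ vanishes on $E$ only at $\ww_0$. Given $\epsilon>0$, the slack $d_{\zz}$ is bounded away from zero on $\{\ww\in E:s(\ww)\ge s(\ww_0)+\epsilon\}$. As in part (e) of Theorem \ref{thm:main}, it follows that $G(\alpha\zz)\le s(\ww_0)+\epsilon$ for large $\alpha$. So $\inf G\le s(\ww_0)$. The exposed points are dense in $E$ and $s$ is continuous, so $\inf G\le\min_Es$.

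Finally, $G$ is constant exactly when its infimum equals its maximum, that is, when $s$ is constant on $E$.
\end{proof}

\end{document}
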